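\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Zc}{\mathcal{Z}}
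\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Newt}{Newt}

\title{A limit theorem for the subquotients of powers of arbitrary representations of $p$-adic $\GL_n$ and of quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Pi$ be a representation of a $p$-adic general linear group, parabolically induced from arbitrary irreducible representations. We show that the multisegments of the irreducible subquotients of $\Pi^{\times N}$, divided by $N$, fill up a rational polytope. It consists of the multisegments whose Jacquet polytope is contained in that of $\Pi$, and all rational points of its relative interior are attained. No rigidity assumption is made. In particular, we obtain the asymptotic set of subquotients of the powers of any irreducible representation that is not $\square$-irreducible. The theorem holds for quiver Hecke algebras of types $ADE$ over any field. The proof is an induction on the faces of the Jacquet polytope, using $R$-matrices restricted to a face.
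\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be a non-archimedean local field, and write $\times$ for normalized parabolic induction for the groups $\GL_n(K)$. Fix $r\ge1$. The irreducible representations whose cuspidal support consists of characters $|\cdot|^i$, $1\le i\le r$, are the representations $Z(\mm)$, where $\mm$ is a formal sum of segments $[a,b]\subseteq[1,r]$ \cite{Zel}. A basic problem is to find the irreducible subquotients of
\[
\Pi=Z(\mm_1)\times\dots\times Z(\mm_k).
\]
Kazhdan--Lusztig theory computes their multiplicities, but only as alternating sums. The problem is already hard for the powers of a single irreducible representation $\pi$. If $\pi$ is \emph{$\square$-irreducible}, meaning that $\pi\times\pi$ is irreducible, then so are all its powers \cite{KKKO1}. Leclerc \cite{Lec} found that this fails for $\mm=[1,2]+[2,4]+[3,3]+[4,5]$.

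Much of the work on this problem goes through the components $C_\mm$ of Lusztig's nilpotent varieties. Lapid and M\'inguez related $\square$-irreducibility to the rigidity of $C_\mm$ \cite{LM1}, and proposed a conjectural description of the subquotients of a general product \cite{LM2}. Lapid and Shusterman \cite{LS} studied the weaker condition of pseudorigidity, which holds in Leclerc's example, and left its representation theory open.

Our goal here is to solve the problem asymptotically, for arbitrary $\mm_1,\dots,\mm_k$. The model is the Horn problem, in which the constituents of large tensor products for $\GL_n(\CC)$ are described by a polytope \cite{Kly}.

The answer is expressed in terms of Jacquet modules. Consider the word
\begin{equation}\label{eq:wordA}
\ii=(i_1,\dots,i_\nu)=(r)(r-1,r)\cdots(1,2,\dots,r).
\end{equation}
The \emph{Jacquet polytope} $J(\pi)\subset\RR^\nu$ of $\pi$ is the convex hull of the $a\in\NN^\nu$ for which
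\[
(|\cdot|^{i_1})^{\otimes a_1}\otimes\dots\otimes(|\cdot|^{i_\nu})^{\otimes a_\nu}
\]
occurs in the minimal Jacquet module of $\pi$. Parabolic induction corresponds to Minkowski sum. We will see that $J(Z(N\nn))=N\,J(Z(\nn))$, so that $J(\nn)=\frac1NJ(Z(N\nn))$ is defined for multisegments with nonnegative rational multiplicities. We say that such an $\nn$ \emph{occurs stably} in $\Pi$ if $Z(N\nn)$ is a subquotient of $\Pi^{\times N}$ for some $N\ge1$. Since the Jacquet functor is exact, this requires
\begin{equation}\label{eq:incl}
J(\nn)\subseteq J(\mm_1)+\dots+J(\mm_k).
\end{equation}
Our main result is that asymptotically there is no other constraint.

\begin{theorem}\label{thm:A}
The solutions $\nn$ of \eqref{eq:incl} are the rational points of a rational convex polytope $P(\Pi)$. Every rational point in the relative interior of $P(\Pi)$ occurs stably in $\Pi$. Thus $P(\Pi)$ is the closure of the set of multisegments that occur stably in $\Pi$.
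\end{theorem}

We prove this for quiver Hecke algebras of simply laced finite type. In that setting a module $M$ has a polytope $J(M)$, and the simple modules $L$ are labeled by their string parameters $\sigma(L)$, which are the lattice points of a cone $C$. The definitions are in Section~\ref{sec:poly}.

\begin{theorem}\label{thm:B}
Let $\Pi$ be a nonzero finite-dimensional graded module over a quiver Hecke algebra of type $A$, $D$ or $E$, over any field. Then the closure of
\[
\Sigma(\Pi)=\{\sigma(L)/N:\ N\ge1,\ L\text{ a composition factor of }\Pi^{\circ N}\}
\]
is a rational convex polytope $P(\Pi)$, whose rational points are the $x\in C\cap\QQ^\nu$ with $J(x)\subseteq J(\Pi)$. The set $\Sigma(\Pi)$ contains all rational points of the relative interior of $P(\Pi)$.
\end{theorem}

In particular, the number of distinct composition factors of $\Pi^{\circ N}$ has order of growth $N^{\dim P(\Pi)}$. For a product of simple modules, the limit polytope does not depend on the characteristic.

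The theorem is not a formal property of Newton polytopes. Its analogue for the dual semicanonical basis fails, and it fails at the pseudorigid component of Leclerc (Example~\ref{ex:leclerc}). The difficulty is to produce subquotients $L$ for which $J(L)$ lies deep inside $J(\Pi^{\circ N})$, since these are not detected by any extreme term of the character.

We prove a version of Theorem~\ref{thm:B} for each face $F$ of $J(\Pi)$, by induction on $\dim F$ (Theorem~\ref{thm:face}). Given a candidate $x$, we multiply $\Pi$ by its own composition factors so as to shrink $F$ until its boundary touches $J(x)$. The induction hypothesis then applies. This fails only if $J(x)$ lies strictly inside the polytopes of all composition factors along $F$. A convexity argument reduces that situation to two cases. In the first, the square of a simple module has only one composition factor meeting the face. We treat it in Section~\ref{sec:real} with $R$-matrices. In the second, $F$ is an edge that is isotropic for a natural skew form. We treat it in Section~\ref{sec:iso} by bounding graded characters and studying the zeros of the resulting polynomials in one variable.

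The closest earlier results concern the theta functions of Gross--Hacking--Keel--Kontsevich \cite{GHKK}. Their products are computed by broken lines, and the resulting convex geometry is developed in \cite{CMN,FM}. No such product rule is available for simple modules. We do use the valuative independence and reciprocity theorems of Cheung--Magee--Mandel--Muller \cite{CMMM}, to show that $J(x)$ depends on $x$ in a piecewise linear way. Proposition~\ref{prop:vertex} is an analogue for simple modules of the first of these theorems, and of Fei's theorem on the vertices of $F$-polynomials \cite{Fei}. Lemma~\ref{lem:descent} is modeled on the proof of Leclerc's conjecture by Kang--Kashiwara--Kim--Oh \cite{KKKO2}.

We do not prove that all rational boundary points of $P(\Pi)$ occur stably, and we give no bound on $N$.

\subsection{Conventions}

We write $\NN=\ZZ_{\ge0}$. The ground field $\kk$ is arbitrary. Modules are graded, and finite-dimensional unless a spectral parameter is present. Homomorphisms may be homogeneous of any degree. For a polytope $Q\subset\RR^\nu$ and $u\in\QQ^\nu$, we denote by $Q^u$ the face on which $a\mapsto u\cdot a$ is maximal. Thus $Q^0=Q$, and $(Q^u)^{v}=Q^{u+\varepsilon v}$ for small $\varepsilon>0$.

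\section{The polytope of a module}\label{sec:poly}

\subsection{The setup: quiver Hecke algebras and characters}\label{ssec:setup}

Fix a simply laced root system, with simple roots $\alpha_i$ and $(\alpha_i,\alpha_i)=2$. Let $R=\bigoplus_\beta R(\beta)$ be its symmetric quiver Hecke algebra \cite{KL,KKK}. If $\beta$ has height $n$, then $R(\beta)$ has a basis consisting of the products $\psi_w\,x_1^{k_1}\cdots x_n^{k_n}\,e(\mathbf j)$. Here $\mathbf j$ is a word of weight $\beta$, and $\psi_w$ is defined by an arbitrary choice of a reduced expression for each $w\in S_n$. A module is always a module over a single $R(\beta)$, and $\circ$ denotes convolution. Simple modules are absolutely simple. We give them their self-dual grading.

Fix a reduced word $\ii=(i_1,\dots,i_\nu)$ for the longest element of the Weyl group. For $a\in\NN^\nu$ let $\wt a=\sum_ja_j\alpha_{i_j}$, let $e(a)$ be the idempotent of the word $i_1^{a_1}\cdots i_\nu^{a_\nu}$, and let
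\[
H_a=\bigotimes_jR(a_j\alpha_{i_j})\subseteq e(a)Re(a).
\]
This is a tensor product of nil Hecke algebras. Up to shift it has a single simple module, of graded dimension $[a]!=\prod_j[a_j]_q!$. For a module $M$ put
\[
\ch_aM=\frac{\dim_qe(a)M}{[a]!}\in\NN[q^{\pm1}],\qquad \ch M=\sum_a(\ch_aM)\,t^a .
\]
We call $a$ an \emph{exponent} of $M$ if $\ch_aM\ne0$, and we let $J(M)$ be the convex hull of the exponents. Define
\begin{gather*}
\lambda(a,a')=\sum_{j<l}(\alpha_{i_j},\alpha_{i_l})(a_ja'_l-a_la'_j),\\
c(a,a')=\tfrac12\bigl(\lambda(a,a')-(\wt a,\wt a')\bigr).
\end{gather*}
We order $\RR^\nu$ by declaring $a\le a'$ if $a_1+\dots+a_m\ge a'_1+\dots+a'_m$ for all $m$, with equality for $m=\nu$. The linear form $\ell(a)=\sum_j j\,a_j$ is strictly increasing for this order.

We use two cases of the Mackey filtration (\cite[Proposition 2.18]{KL}, for compositions with any number of parts).
\begin{itemize}
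\item[(M1)] The $H_b$-module $e(b)(M\circ M')$ has a natural filtration whose pieces are indexed by the pairs $(a,a')$ with $a+a'=b$. The piece $(a,a')$ is a shift of the module induced from $e(a)M\otimes e(a')M'$. Pieces with smaller $a$ lie lower in the filtration. On characters,
\begin{equation}\label{eq:shuffle}
\ch_b(M\circ M')=\sum_{a+a'=b}q^{c(a,a')}\ch_aM\,\ch_{a'}M' .
\end{equation}
In particular $J(M\circ M')=J(M)+J(M')$.
\item[(M2)] The $(H_{a'},H_a)$-bimodule $e(a')Re(a)$ has a filtration indexed by the matrices $A=(A_{jl})$ over $\NN$ with row sums $a_j$ and column sums $a'_l$ such that $A_{jl}=0$ unless $i_j=i_l$. The piece $A$ is generated by $\psi_w$, where $w$ is the shortest permutation taking $A_{jl}$ strands from block $j$ to block $l$. It is isomorphic to $H_{a'}\otimes_{H_A}H_a$, where $H_A=\bigotimes_{j,l}R(A_{jl}\alpha_{i_j})$, with the generator in degree
\[
-\sum_{j<j',\ l>l'}(\alpha_{i_j},\alpha_{i_{j'}})A_{jl}A_{j'l'} .
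\]
\end{itemize}

The simple modules form the crystal $B(\infty)$ \cite{LV}, and the lexicographically largest exponent $\sigma(L)$ of a simple module $L$ is its string parameter. Hence $\sigma$ is a bijection from the simple modules onto the lattice points of a rational polyhedral cone $C\subset\RR^\nu$ \cite{Lit,BZ}. We write $x\mapsto L_x$ for its inverse, and put $C_\QQ=C\cap\QQ^\nu$.

\subsection{Vertices}

Suppose that $w\in S_n$ takes the word of $a$ to the word of $a'$. Let the $s$-th strand start in block $j(s)$ of $a$ and end in block $l(s)$ of $a'$. Define
\[
a^-_m=\#\{s:\min(j(s),l(s))=m\},\qquad a^+_m=\#\{s:\max(j(s),l(s))=m\}.
\]
Then
\begin{equation}\label{eq:modular}
a^-+a^+=a+a',\qquad a^-\le a\le a^+,\qquad a^-\le a'\le a^+ .
\end{equation}
Moreover, $a^-=a$ if and only if $j(s)\le l(s)$ for all $s$, and $a^+=a$ if and only if $j(s)\ge l(s)$ for all $s$.

\begin{lemma}[meet and join]\label{lem:meet}
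Let $a,a'$ be exponents of $M$ lying in $J(M)^u$, and let $w$ be as above. Then either $a^-$ and $a^+$ are exponents of $M$ lying in $J(M)^u$, or $\psi_we(a)M=0$ for a suitable reduced expression of $w$.
\end{lemma}

\begin{proof}
Put $m(s)=\min(j(s),l(s))$, and let $w_1$ be the permutation that sorts the strands lexicographically by $(m(s),s)$. It takes the word of $a$ to the word of $a^-$. If $s<s'$ and $w(s)<w(s')$, then $j(s)\le j(s')$ and $l(s)\le l(s')$, so that $w_1(s)<w_1(s')$. Thus every inversion of $w_1$ is an inversion of $w$, and $w=w_2w_1$ with lengths adding. For a corresponding reduced expression we have $\psi_we(a)\in Re(a^-)R$. The same argument applies to $a^+$.

Hence the second alternative holds unless both $a^-$ and $a^+$ are exponents of $M$. In that case they lie in $J(M)^u$, by the equality in \eqref{eq:modular}.
\end{proof}

\begin{proposition}[vertices determine simple modules]\label{prop:vertex}
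Let $L$ be simple and $u\in\QQ^\nu$.
\begin{enumerate}
\item The face $J(L)^u$ has a least point $p_0^u(L)$ and a greatest point $p_1^u(L)$.
\item If $J(L)^u=\{a\}$, then $\ch_aL=1$, and $L$ is the only simple module $L'$ with $J(L')^u=\{a\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a,a'$ be exponents in $J(L)^u$. Since $L$ is simple, $e(a')Re(a)L\ne0$. So the first alternative of Lemma~\ref{lem:meet} holds for some $w$. By \eqref{eq:modular}, $a$ and $a'$ have a common lower bound and a common upper bound among the exponents in $J(L)^u$. This proves the first part.

For the second part, apply the lemma to $M=L\oplus L'$ and $a'=a$. Its first alternative forces $a^\pm=a$, so that $w$ preserves the blocks. Therefore $e(a)Re(a)$ and $H_a$ have the same image in $\operatorname{End}(e(a)M)$. Now $e(a)L$ and $e(a)L'$ are simple over $e(a)Re(a)$, while $H_a$ has a single simple module. Hence $L\simeq L'$, and $\ch_aL$ is a power of $q$. It equals $1$ by self-duality.
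\end{proof}

We omit the superscript $u$ from $p_0$ and $p_1$ when it is clear. Note that $\sigma=p_0^0$. For small $\varepsilon>0$, the points $p_0^u(L)$ and $p_1^u(L)$ are the faces of $J(L)$ defined by $u-\varepsilon\ell$ and $u+\varepsilon\ell$. So for fixed $u$, each of them determines $L$.

Let $Y$ and $S$ be simple and let $i\in\{0,1\}$. By \eqref{eq:shuffle} and the proposition,
\begin{equation}\label{eq:top}
\begin{gathered}
\text{exactly one composition factor $L$ of $Y\circ S$ has the exponent $p_i(Y)+p_i(S)$;}\\
\text{it has $p_i(L)=p_i(Y)+p_i(S)$, and graded multiplicity $q^{c(p_i(Y),\,p_i(S))}$.}
\end{gathered}
\end{equation}
For $i=0$ we denote this factor by $Y\boxplus_uS$. It satisfies $J(Y\boxplus_uS)^u\subseteq J(Y)^u+J(S)^u$. Taking $u=0$, we see that $L_{x+y}$ is a composition factor of $L_x\circ L_y$. Hence $\Sigma(\Pi)$ is closed under rational convex combinations.

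\subsection{Homogeneity and polyhedrality}

\begin{proposition}[the support function]\label{prop:poly}
For every $u\in\QQ^\nu$ there is a function $h(\cdot,u)$ on $\RR^\nu$, which is the maximum of finitely many rational linear forms and does not depend on $\kk$, such that
\[
\max_{a\in J(L_x)}u\cdot a=h(x,u)\qquad\text{for all }x\in C\cap\ZZ^\nu .
\]
\end{proposition}

\begin{proof}
Let $U$ be a maximal unipotent subgroup of the corresponding complex group. At $q=1$ the complexified Grothendieck ring of $R$ is $\CC[U]$ \cite{KL}. Under this identification, $\ch$ is the restriction to the torus $T$ formed by the products of root subgroup elements $x_{i_1}(t_1)\cdots x_{i_\nu}(t_\nu)$, $t_j\ne0$. Let $\Delta\in\CC[U]$ be the product of the frozen minors. Its restriction to $T$ is a monomial $t^f$. We use the following known facts.
\begin{enumerate}
\item[(a)] The ring $\CC[U][\Delta^{-1}]$ is a skew-symmetric upper cluster algebra of full rank. It has a seed with torus $T$, whose $\hat y$-variables are the ratios $t_{j^+}/t_j$, where $j^+>j$ is the next position with the same letter \cite{BFZ,GLS3,FO}. The seed is injective-reachable \cite{GLS2,Qin}. Consequently the theta functions $\vartheta_g$, $g\in\ZZ^\nu$, form a basis of this ring, and they and the mirror theta functions are Laurent polynomials \cite{GHKK,Qin}. Each $\vartheta_g$ is $t^g$ times a polynomial in the $\hat y$-variables with constant term $1$. Thus $g$ is the least point of its Newton polytope $\Newt\vartheta_g$.
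\item[(b)] The Newton polytope of a linear combination of theta functions is the convex hull of the Newton polytopes of its terms. For $u\in\ZZ^\nu$, the function $g\mapsto\max_{a\in\Newt\vartheta_g}u\cdot a$ is given by tropicalizing a mirror theta function, so it is the maximum of finitely many integral linear forms. These are the two parts of \cite[Theorem 1.1]{CMMM}.
\item[(c)] The product of $\Delta$ with the class of a simple module is the class of a simple module \cite[\S5]{KKOP}.
\end{enumerate}
By (b), it suffices to show that $J(L_x)=\Newt\vartheta_x$. This is an instance of the principle that two valuatively independent bases have the same tropicalizations (cf.\ \cite{BL}).

Expand $[L_x]$ in theta functions. By (b), the vertex $x$ of $J(L_x)$ lies in some $\Newt\vartheta_g\subseteq J(L_x)$. Comparing least points gives $g=x$, so $\Newt\vartheta_x\subseteq J(L_x)$.

By Proposition~\ref{prop:vertex}(2), the first assertion of (b) also holds for the classes of simple modules. Choose $m$ with $\Delta^m\vartheta_x\in\CC[U]$, and expand this function in these classes. As before, we get $J(L_{x+mf})\subseteq mf+\Newt\vartheta_x$. By (c), $J(L_{x+mf})=mf+J(L_x)$. This gives the opposite inclusion.
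\end{proof}

In particular, $J(L_{mx})=mJ(L_x)$. So for $x\in C_\QQ$ we may define
\[
J(x)=\tfrac1mJ(L_{mx}),\qquad p_i(x)=\tfrac1mp_i(L_{mx}),
\]
using any $m\ge1$ with $mx\in\ZZ^\nu$. For each $u$, the map $p_0$ is injective on $C_\QQ$.

For a rational polytope $Q$, let $P(Q)$ be the set of $x\in C$ such that $h(x,u)\le\max_{a\in Q}u\cdot a$ for all $u\in\QQ^\nu$. Its rational points are the $x\in C_\QQ$ with $J(x)\subseteq Q$. For rational $x$ it is enough to test the finitely many $u$ that occur in a system of inequalities defining $Q$. These conditions cut out a rational polyhedron, which is bounded because $x\in J(x)$. By density of its rational points it equals $P(Q)$. Thus
\[
P(\Pi):=P(J(\Pi))
\]
is a rational convex polytope, and it contains $\Sigma(\Pi)$.

\begin{lemma}[segments]\label{lem:segment}
Fix $u$, and let $x,y\in C_\QQ$. For every rational $s\in[0,1]$ there is a unique $x_s\in C_\QQ$ with $p_0(x_s)=(1-s)p_0(x)+sp_0(y)$. It satisfies
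\[
J(x_s)^u\subseteq(1-s)J(x)^u+sJ(y)^u ,
\]
and $x_s\to x$ in $C$ as $s\to0$.
\end{lemma}

\begin{proof}
For sufficiently divisible $m$, define $x_s$ by $L_{mx_s}=L_{m(1-s)x}\boxplus_uL_{msy}$. This gives the first two assertions, and also the inclusion $J(x_s)\subseteq(1-s)J(x)+sJ(y)$. In particular the $x_s$ are bounded.

Choose $v\in\QQ^\nu$ with $J(x)^v=\{p_0(x)\}$. We have $h(x_s,v)\ge v\cdot p_0(x_s)$. Hence, as $s\to0$, every limit point of $x_s$ belongs to
\[
\{x'\in P(J(x)):h(x',v)=h(x,v)\}.
\]
This set is a finite union of rational polytopes. By Proposition~\ref{prop:vertex}(2) its only rational point is $x$. So it is $\{x\}$.
\end{proof}

\subsection{Type \texorpdfstring{$A$}{A}: multisegments}

Take type $A_r$, the field $\kk=\CC$ and the word \eqref{eq:wordA}. Through the Iwahori--Hecke algebra and the isomorphism of \cite{BK}, the representations $Z(\mm)$ correspond to the simple $R$-modules. On Grothendieck groups, $\times$ corresponds to $\circ$, and the minimal Jacquet module corresponds to the formal character. So the two meanings of $J$ agree.

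Label the positions of \eqref{eq:wordA} by pairs $(i,k)$, where $(i,k)$ is the letter $k$ in the group $(i,i+1,\dots,r)$. Define $s(\mm)\in\NN^\nu$ by letting $s(\mm)_{(i,k)}$ be the number of segments $[i,b]$ of $\mm$ with $b\ge k$. The map $s$ is linear and injective. We claim that
\[
\sigma(Z(\mm))=s(\mm).
\]
For a single segment $[i,b]$ this is clear, since the only word is $(i,i+1,\dots,b)$. Hence $s(\mm)$ is the least exponent of the product of the representations attached to the segments of $\mm$. Any subquotient of this product other than $Z(\mm)$ is of the form $Z(\nn)$, where $\nn$ arises from $\mm$ by repeatedly replacing two linked segments by their union and intersection \cite[Theorem 7.1]{Zel}. Each replacement moves some letters to a later group. So all exponents of $Z(\nn)$ are $\ge s(\nn)>s(\mm)$, and the claim follows.

Thus Theorem~\ref{thm:A} is a special case of Theorem~\ref{thm:B}.

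\section{Real faces}\label{sec:real}

Throughout this section we fix $u\in\QQ^\nu$.

\begin{definition}[real faces]
A simple module $Y$ is \emph{real on the face} $J(Y)^u$ if exactly one composition factor of $Y\circ Y$, counted with multiplicity, has an exponent in $2J(Y)^u$.
\end{definition}

For $u=0$ this is the usual notion of a real module, that is, $\square$-irreducibility in type $A$. The aim of the section is the following result.

\begin{proposition}[real faces are minimal]\label{prop:real}
Suppose that $Y$ is real on $J(Y)^u$. If $X$ is simple and $J(X)^u\subseteq J(Y)^u$, then $X\simeq Y$.
\end{proposition}

\subsection{\texorpdfstring{$R$}{R}-matrices on a face}

For $\gamma\in\QQ$, consider the category of modules all of whose exponents satisfy $u\cdot a\le\gamma$. Let $\Gc_\gamma$ be its Serre quotient by the modules all of whose exponents satisfy $u\cdot a<\gamma$. For $u\cdot a=\gamma$, the functor $M\mapsto e(a)M$ descends to $\Gc_\gamma$. We call these spaces the \emph{face spaces} of $M$. By \eqref{eq:shuffle}, convolution induces biexact functors $\Gc_\gamma\times\Gc_{\gamma'}\to\Gc_{\gamma+\gamma'}$. We view a nonzero module $M$ in $\Gc_\gamma$ with $\gamma=\max_{a\in J(M)}u\cdot a$, and drop $\gamma$ from the notation. Then $Y$ is real on $J(Y)^u$ if and only if $Y\circ Y$ is simple in $\Gc$.

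Let $z$ be a variable of degree $2$, and let $Y_z=\kk[z]\otimes Y$, with each generator $x_k$ acting as $x_k+z$. We recall from \cite[\S1.3]{KKK} and \cite[\S3.2]{KKKO2} that there are homogeneous $\kk[z]$-linear homomorphisms
\[
\Rm_M:Y_z\circ M\to M\circ Y_z,\qquad \Rm'_M:M\circ Y_z\to Y_z\circ M ,
\]
natural in $M$, such that
\begin{equation}\label{eq:hexagon}
\Rm_{M\circ S}=(M\circ\Rm_S)(\Rm_M\circ S),\qquad
\Rm'_{M\circ S}=(\Rm'_M\circ S)(M\circ\Rm'_S).
\end{equation}
If $Y$ and $S$ are simple, both composites of $\Rm_S$ and $\Rm'_S$ are nonzero multiples of $z^{n(S)}$, where $n(S)$ depends linearly on the weight of $S$.

We renormalize these maps on the face. Let $\varphi:A\to B$ be one of them, and suppose that $\varphi$ is divisible by $z^o$ on the face spaces. Then $\varphi$ is divisible by $z^o$ on the submodule $A_0$ generated by the face spaces. The map $A_0/zA_0\to A/zA$ is an isomorphism in $\Gc$. Hence $z^{-o}\varphi$ specializes to a morphism $A/zA\to B/zB$ in $\Gc$. This construction is compatible with composition. It is also compatible with convolution, because $A_0\circ S\to A\circ S$ and $S\circ A_0\to S\circ A$ are bijective on face spaces.

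Fix a simple module $Y$. For simple $S$, let $o(S)$ and $o'(S)$ be the exponents of the largest powers of $z$ dividing $\Rm_S$ and $\Rm'_S$ on the face spaces. We obtain nonzero morphisms in $\Gc$,
\[
\rr_S:Y\circ S\to S\circ Y,\qquad \rr'_S:S\circ Y\to Y\circ S .
\]
Put
\[
\delta(S)=n(S)-o(S)-o'(S)\ge0 .
\]
If $\delta(S)=0$, then $\rr_S$ is an isomorphism. Otherwise $\rr_S\rr'_S=0$. If $Y$ is real on $J(Y)^u$, then $\rr_Y$ and $\rr'_Y$ are nonzero scalars, and $\delta(Y)=0$.

\subsection{Proof of Proposition~\ref{prop:real}}

Assume from now on that $Y$ is real on $J(Y)^u$.

\begin{lemma}[signs]\label{lem:sign}
Let $p_i=p_i(Y)$ and $p\in J(Y)^u$. Then $\lambda(p_0,p)>0$ if $p\ne p_0$, and $\lambda(p_1,p)<0$ if $p\ne p_1$.
\end{lemma}

\begin{proof}
By convexity we may assume that $p$ is an exponent. Suppose that $p\ne p_0$, and put $b=p_0+p$. Only pairs of exponents in $J(Y)^u$ contribute to the filtration (M1) at $b$. Hence $(p_0,p)$ is the bottom piece and $(p,p_0)$ is the top piece.

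Let $V$ be the bottom piece of $e(b)(Y_z\circ Y)$, and $V'$ the top piece of $e(b)(Y\circ Y_z)$. They are free over $\kk[z]$, with graded ranks $q^{c(p_0,p)}g$ and $q^{c(p,p_0)}g$ for the same nonzero $g\in\NN[q^{\pm1}]$. The map $z^{-o(Y)}\Rm_Y$ induces $\rho:V\to V'$. Since $\rr_Y$ is a nonzero scalar, $\rho$ has degree $0$. Since the two pieces are different, $\rho$ vanishes at $z=0$.

We claim that $\rho$ is invertible over $\kk(z)$. Consider a piece in which $Y_z$ contributes the exponent $a$. The center of $H_b$ acts on it with a single generalized character, for which $a_j$ variables of the $j$-th block equal $z$ and the others equal $0$. Distinct $a$ give distinct characters. Both $V$ and $V'$ correspond to $a=p_0$, and $\Rm_Y$ is an $H_b$-linear isomorphism over $\kk(z)$. The claim follows.

Thus $\det\rho$ is a nonzero homogeneous polynomial that vanishes at $z=0$. Its degree is
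\[
g(1)\bigl(c(p_0,p)-c(p,p_0)\bigr)=g(1)\,\lambda(p_0,p),
\]
which is therefore positive. For $p\ne p_1$, the same argument with $b=p+p_1$ and the bottom piece $(p,p_1)$ gives $\lambda(p,p_1)>0$.
\end{proof}

\begin{lemma}[descent]\label{lem:descent}
Let $S$ be simple with $\delta(S)>0$, and let $S'$ be a composition factor of $Y\circ S$ in $\Gc$. Then $\delta(S')<\delta(S)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hexagon}, $\Rm_{Y\circ S}$ is divisible on the face spaces by $z^{o(Y)+o(S)}$. Up to a nonzero scalar, its specialization is
\[
Y\circ\rr_S:\ Y\circ(Y\circ S)\longrightarrow(Y\circ S)\circ Y .
\]
Likewise, $\Rm'_{Y\circ S}$ is divisible by $z^{o'(Y)+o'(S)}$, and it specializes to a multiple of $Y\circ\rr'_S$. Write $S'=M/M'$ with $M'\subset M\subseteq Y\circ S$. By naturality,
\begin{equation}\label{eq:orders}
o(S')\ge o(Y)+o(S),\qquad o'(S')\ge o'(Y)+o'(S).
\end{equation}
Moreover, $Y\circ\rr_S$ maps $Y\circ M$ to $M\circ Y$ and $Y\circ M'$ to $M'\circ Y$. The first inequality is strict if the induced morphism $Y\circ S'\to S'\circ Y$ vanishes in $\Gc$. The same applies to $Y\circ\rr'_S$ and the second inequality.

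We work in $\Gc$. Suppose first that $M\cap\ker\rr_S\not\subseteq M'$. Then $\rr_S(M)=\rr_S(M')$. So $Y\circ\rr_S$ maps $Y\circ M$ into $M'\circ Y$, and the first inequality in \eqref{eq:orders} is strict.

Otherwise $M\cap\im\rr'_S\subseteq M'$, because $\rr_S\rr'_S=0$. Then $Y\circ\rr'_S$ maps $M\circ Y$ into
\[
(Y\circ M)\cap(Y\circ\im\rr'_S)\subseteq Y\circ M',
\]
and the second inequality is strict. In both cases $\delta(S')<\delta(Y)+\delta(S)=\delta(S)$.
\end{proof}

To prove the proposition, put $S_0=X$ and $S_{j+1}=Y\boxplus_uS_j$. Then
\[
p_0(S_j)=j\,p_0(Y)+p_0(X),\qquad J(S_j)^u\subseteq(j+1)J(Y)^u .
\]
By Lemma~\ref{lem:descent}, $\delta(S_j)=0$ for some $j$. So $Y\circ S_j$ and $S_j\circ Y$ are isomorphic in $\Gc$, up to a shift of the grading. We compute this shift from \eqref{eq:shuffle}, first at the least and then at the greatest point of the face. This gives
\[
\lambda(p_0(Y),p_0(S_j))=\lambda(p_1(Y),p_1(S_j)).
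\]
By Lemma~\ref{lem:sign} the right side is $\le0$, and the left side is $>0$ unless $p_0(S_j)=(j+1)p_0(Y)$. Hence $p_0(X)=p_0(Y)$, and $X\simeq Y$. \qed

\section{Isotropic edges}\label{sec:iso}

For a nonzero module $\Pi$ and $u\in\QQ^\nu$, put
\[
E(\Pi,u)=\{y\in\Sigma(\Pi):J(y)\cap J(\Pi)^u\ne\varnothing\}.
\]
This set is nonempty, and $J(y)^u\subseteq J(\Pi)^u$ for each of its points.

\begin{proposition}[isotropic edges shrink]\label{prop:iso}
Suppose that $F=J(\Pi)^u$ has dimension one, that $\lambda$ vanishes on $F\times F$, and that $E(\Pi,u)$ has more than one point. Then the lengths of the intervals $J(y)^u$, $y\in E(\Pi,u)$, have infimum zero.
\end{proposition}

For the proof we may assume that all these intervals have positive length. By Proposition~\ref{prop:vertex}(1) we can then write $F=[p,p+d\epsilon]$, where $\epsilon>0$ is a primitive lattice vector.

Let $\mathcal Y_m$ be the set of composition factors of $\Pi^{\circ m}$ that have an exponent in $mF$. For $Y\in\mathcal Y_m$, define polynomials in a variable $\xi$ by
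\[
g_Y(\xi)=\sum_k(\ch_{mp+k\epsilon}Y)|_{q=1}\,\xi^k=\xi^{l_Y}G_Y(\xi),\qquad G_Y(0)\ne0 .
\]
By Proposition~\ref{prop:vertex}, $G_Y(0)=1$, and the numbers $l_Y$, $Y\in\mathcal Y_m$, are distinct. The degree of $G_Y$ is the lattice length of $J(Y)^u$.

\subsection{A uniform bound}

\begin{lemma}[bounded coefficients]\label{lem:bound}
There is a constant $B$, independent of $m$ and of $Y\in\mathcal Y_m$, such that for all $k$ the coefficient of $\xi^k$ in $G_Y$ is at most $B^k$.
\end{lemma}

\begin{proof}
Put $a=p_0(Y)$ and $a'=a+k\epsilon$, where $k\ge1$. We may assume that $a'$ is an exponent of $Y$. Implied constants will depend only on $\ii$ and $\epsilon$.

We have $e(a')Y=e(a')Re(a)Y$, and $e(a)Y$ is the simple $H_a$-module. So (M2) induces a filtration of $e(a')Y$, indexed by matrices $A$. By Lemma~\ref{lem:meet}, the piece $A$ vanishes unless $a^-\in J(Y)^u$. In that case $a^-=a$, since $a$ is the least point of the face. So $A$ is upper triangular. Now
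\[
\sum_{j<l}(l-j)A_{jl}=\ell(a')-\ell(a)=k\,\ell(\epsilon).
\]
Hence the off-diagonal entries of $A$ are $O(k)$, and there are $O(k^{\nu^2})$ possible matrices.

Next we bound the piece $A$. The restriction of $e(a)Y$ to $H_A$ has graded length $[a]!/\prod_{j,l}[A_{jl}]_q!$. The simple $H_A$-module induces to the simple $H_{a'}$-module, shifted by $-\sum_l\sum_{j<j'}A_{jl}A_{j'l}$. So the contribution of $A$ to $\ch_{a'}Y$ is, coefficient by coefficient, at most
\begin{equation}\label{eq:piece}
q^{D(A)}\prod_{n\ge1}(1-q^{2n})^{-\nu^2},
\end{equation}
where
\[
D(A)=-\sum_{j<j',\,l>l'}(\alpha_{i_j},\alpha_{i_{j'}})A_{jl}A_{j'l'}
-\sum_j\sum_{l<l'}A_{jl}A_{jl'}-\sum_l\sum_{j<j'}A_{jl}A_{j'l}.
\]
Let $b=(A_{jj})_j$, so that $b=a+O(k)$. No term of $D(A)$ involves two diagonal entries. The terms involving one diagonal entry and a given $A_{jl}$, with $j<l$ and $i_j=i_l$, add up to
\[
-A_{jl}\Bigl(b_j+b_l+\sum_{j<n<l}(\alpha_{i_j},\alpha_{i_n})b_n\Bigr)
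=\tfrac12A_{jl}\,\lambda(\mathbf e_l-\mathbf e_j,b),
\]
where the $\mathbf e_j$ are the standard basis vectors. Therefore
\[
D(A)=\tfrac12\lambda(a'-a,b)+O(k^2)=\tfrac12\lambda(a',a)+O(k^2)=O(k^2),
\]
because $a,a'\in mF$.

Thus all powers of $q$ in $\ch_{a'}Y$ have degree at least $-O(k^2)$. Since $Y$ is self-dual, they also have degree at most $O(k^2)$. By \eqref{eq:piece}, each $A$ contributes to $(\ch_{a'}Y)|_{q=1}$ at most the number of $\nu^2$-tuples of partitions of total size $O(k^2)$. This number is $\exp(O(k))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:iso}}

Let $\mathcal A_m$ be the complex span of the $g_Y$, $Y\in\mathcal Y_m$. By \eqref{eq:shuffle}, $\mathcal A_m\mathcal A_{m'}\subseteq\mathcal A_{m+m'}$. Let $f=g_{Y_0}$, where $Y_0$ is the composition factor of $\Pi$ with exponent $p$. Then $f(0)=1$.

Consider the subfield of $\CC(\xi)$ generated by the $g/f^m$, $g\in\mathcal A_m$. It is larger than $\CC$, since $E(\Pi,u)$ has more than one point. By L\"uroth's theorem it equals $\CC(\eta)$ for some rational function $\eta$, which we choose with $\eta(0)=0$. Write $g/f^m=\rho_g(\eta)$.

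The poles of $\rho_g$ have order at most $md$. They lie in a fixed finite set $T\subset\mathbb P^1$, namely the image under $\eta$ of $\infty$ and of the zeros of $f$. Also, $\rho_g$ is regular at $0$. For $\tau\in T$, let $\mu_\tau\ge0$ be the supremum, over all $m$ and all nonzero $g\in\mathcal A_m$, of the order of the pole of $\rho_g$ at $\tau$ divided by $m$. Put $\mu=\sum_\tau\mu_\tau$.

We claim that there are $Y_i\in\mathcal Y_{m_i}$, with $m_i\to\infty$, such that the functions $\rho_i=\rho_{g_{Y_i}}$ satisfy
\begin{equation}\label{eq:ord}
\liminf_i\ \frac{\ord_0\rho_i}{m_i}\ge\mu .
\end{equation}
Let $\varepsilon>0$. By taking powers, and by multiplying by powers of $f$, we can find a single $m$ with two properties. First, the functions $\rho_g$, $g\in\mathcal A_m$, generate $\CC(\eta)$. Second, their maximal pole orders at the points of $T$ add up to some $D\ge(\mu-\varepsilon)m$. These functions include $1$. They therefore map $\mathbb P^1$ birationally onto a projective curve of degree $D$, and its Hilbert polynomial gives
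\[
\dim\mathcal A_{nm}\ge nD-O(1)\qquad(n\to\infty).
\]
The functions $\rho_{g_Y}$, $Y\in\mathcal Y_{nm}$, have distinct nonnegative orders at $0$. So one of them has order at least $nD-O(1)$. This proves the claim.

The function $\rho_i$ has as many zeros as poles, and its pole at $\tau$ has order at most $\mu_\tau m_i$. So \eqref{eq:ord} implies that
\[
\frac1{m_i}\operatorname{div}\rho_i\longrightarrow\mu\,[0]-\sum_\tau\mu_\tau[\tau]
\]
in total variation. We pull this back by $\eta$, add $\operatorname{div}f$, and restrict to $\CC^\times$. It follows that the divisors of zeros of the $G_{Y_i}$, divided by $m_i$, converge in total variation to a finitely supported measure $\omega$ on $\CC^\times$. Its mass is $\lim_i(\deg G_{Y_i})/m_i$.

By Lemma~\ref{lem:bound}, no $G_{Y_i}$ vanishes in the disc $|\xi|<1/(2B)$. For fixed $k\ge1$, the sum of $\xi^{-k}$ over the zeros of $G_{Y_i}$ is a universal polynomial in the coefficients of $\xi,\dots,\xi^k$. By the lemma it is bounded independently of $i$. Dividing by $m_i$ and passing to the limit, we get
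\[
\int\xi^{-k}\,d\omega=0\qquad\text{for all }k\ge1 .
\]
Since $\omega$ has finite support, the Vandermonde determinant shows that $\omega=0$. Hence $(\deg G_{Y_i})/m_i\to0$, which is the assertion. \qed

\section{The limit theorem}\label{sec:main}

\subsection{The statement for a face}

\begin{theorem}[density on a face]\label{thm:face}
Let $\Pi$ be a nonzero module, let $u\in\QQ^\nu$, and put $F=J(\Pi)^u$. Then the set
\[
P_F=\{x\in C_\QQ:J(x)^u\subseteq F\}
\]
is contained in the closure of $E(\Pi,u)$.
\end{theorem}

Theorem~\ref{thm:B} follows from the case $u=0$. Indeed, that case says that $\Sigma(\Pi)$ is dense in the rational polytope $P(\Pi)$. So the convex hull of $\Sigma(\Pi)$ contains the relative interior of $P(\Pi)$. A rational point of this convex hull is a rational convex combination of points of $\Sigma(\Pi)$, and hence lies in $\Sigma(\Pi)$.

We prove Theorem~\ref{thm:face} by induction on $\dim F$, for all $\Pi$ and $u$ together. Write $E=E(\Pi,u)$, and let $\overline E$ be its closure in $C$.

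Suppose that $F=\{a\}$. Let $x\in P_F$, and choose $m$ with $mx\in\ZZ^\nu$. Some composition factor of $\Pi^{\circ m}$ has the exponent $ma$. By Proposition~\ref{prop:vertex}(2) it is $L_{mx}$. So $x\in E$.

From now on $\dim F\ge1$.

\subsection{Shrinking the face}

For $x,y\in P_F$, write $x\prec y$ if $J(x)^u$ lies in the interior of $J(y)^u$, the interior being taken in the affine span of $F$. Put
\[
\Zc=\{x\in P_F:x\prec y\text{ for all }y\in E\},\qquad \Zc'=P_F\setminus\Zc .
\]
Note that $E\subseteq\Zc'$.

\begin{lemma}[touching the boundary]\label{lem:touch}
We have $\Zc'\subseteq\overline E$.
\end{lemma}

\begin{proof}
Let $x\in\Zc'$, and choose $y\in E$ with $x\not\prec y$. For $s\in[0,1]$ put
\[
Q_s=(1-s)J(\Pi)+sJ(y),\qquad F_s=Q_s^u=(1-s)F+sJ(y)^u\subseteq F .
\]
Let $s$ be maximal with $J(x)^u\subseteq F_s$. It is rational, because $F_s$ is given by a fixed finite system of rational inequalities whose right sides are affine in $s$.

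The polytope $J(x)^u$ does not lie in the interior of $F_s$. This holds by maximality if $s<1$, and by the choice of $y$ if $s=1$. So $J(x)^u$ meets a face $G=F_s^{v}$ with $\dim G<\dim F$. For small rational $\varepsilon>0$, the vector $u'=u+\varepsilon v$ satisfies
\[
J(x)^{u'}\subseteq G=Q_s^{u'} .
\]

Let $Y=L_{my}$ be a composition factor of $\Pi^{\circ m}$. Write $s=b/(a+b)$ with $a,b\in\NN$, and put
\[
\Pi'=\Pi^{\circ am}\circ Y^{\circ b},\qquad n=m(a+b).
\]
Then $J(\Pi')=nQ_s$. By the induction hypothesis, $nx$ lies in the closure of $E(\Pi',u')$. All composition factors of $\Pi'$ occur in $\Pi^{\circ n}$, and $G\subseteq F$. Hence $E(\Pi',u')\subseteq nE$, and $x\in\overline E$.
\end{proof}

We may therefore assume that $\Zc\ne\varnothing$. By Lemma~\ref{lem:segment}, the injection $p_0$ maps $P_F$ onto a set that is closed under rational convex combinations. In what follows, the order on $P_F$, and the segments and lines in it, are defined through $p_0$.

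\begin{lemma}[trichotomy]\label{lem:tri}
One of the following holds.
\begin{enumerate}
\item[(i)] The set $\Zc$ is a single point.
\item[(ii)] The set $\Zc'$ is a single point.
\item[(iii)] The set $P_F$ lies on a line and is totally ordered, and both $\Zc$ and $\Zc'$ are infinite.
\end{enumerate}
In all cases $x\le z$ for $x\in\Zc'$ and $z\in\Zc$.
\end{lemma}

\begin{proof}
Let $x\in\Zc'$ and $z\in\Zc$. We have $J(z)^u\subseteq J(y)$ for all $y\in E$. By Lemma~\ref{lem:touch} and the continuity of the functions $h(\cdot,v)$, it follows that $J(z)^u\subseteq J(x)$. Hence $J(z)^u\subseteq J(x)^u$, and $p_0(x)\le p_0(z)$. This is the last assertion.

Thus, on the segment from $p_0(x)$ to $p_0(z)$, the points of $\Zc'$ come before those of $\Zc$. Let $w(x,z)$ be the real point that separates them. It lies in the closures of both $p_0(\Zc')$ and $p_0(\Zc)$. So any two such points are $\le$ each other, and $w=w(x,z)$ does not depend on $x$ and $z$.

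Suppose that neither (i) nor (ii) holds. Then we can choose $x$ and $z$ with $p_0(x)\ne w\ne p_0(z)$. Every segment from $\Zc'$ to $\Zc$ passes through $w$, so $P_F$ lies on the line through $x$ and $z$. The rational points strictly between $p_0(x)$ and $w$ belong to $\Zc'$, and those strictly between $w$ and $p_0(z)$ belong to $\Zc$. This is (iii).
\end{proof}

In case (i), let $\Zc=\{z\}$ and take $y\in E$. All points of the segment from $z$ to $y$ other than $z$ lie in $\Zc'\subseteq\overline E$. By Lemma~\ref{lem:segment} they tend to $z$ in $C$. So $z\in\overline E$, and the theorem holds.

In case (ii), $E$ is a single point $y$. Take $z\in\Zc$, and choose $m$ so that $mz$ is integral and $Y=L_{my}$ is a composition factor of $\Pi^{\circ m}$. A composition factor of $Y\circ Y$ with an exponent in $2J(Y)^u$ defines a point of $E$. So it is $L_{2my}$, which occurs once by \eqref{eq:top}. Thus $Y$ is real on $J(Y)^u$. Proposition~\ref{prop:real} gives $z=y$, a contradiction.

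\subsection{The collinear case}

It remains to exclude case (iii). In this case $E$ is infinite, by Lemma~\ref{lem:touch}. Fix $y\in E$ that is not the least point of $P_F$, and fix $z\in\Zc$. Choose $m$ so that $mz$ is integral and $Y=L_{my}$ is a composition factor of $\Pi^{\circ m}$. We first note that
\begin{equation}\label{eq:nested}
x\prec y\qquad\text{for every $x\in P_F$ with $x>y$.}
\end{equation}
For $x\in\Zc$ this holds by definition. Otherwise $x$ lies strictly between $y$ and $z$, and it follows from $z\prec y$ and Lemma~\ref{lem:segment}. In particular $\dim J(y)^u=\dim F$.

\begin{lemma}[a linear piece]\label{lem:linear}
There is $x\in P_F$ with $x\prec y$ and
\begin{equation}\label{eq:equal}
\lambda(p_0(y),p_0(x))=\lambda(p_1(y),p_1(x)).
\end{equation}
\end{lemma}

\begin{proof}
Put $S_0=L_{mz}$ and $S_{j+1}=Y\boxplus_uS_j$. Write $S_j=L_{m(j+1)x_j}$. Then $x_j\in P_F$ and
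\[
p_0(x_j)=\frac{j\,p_0(y)+p_0(z)}{j+1}.
\]
By \eqref{eq:nested}, $x_j\prec y$.

The function $\phi(x)=\ell(p_1(x))$ is the maximum of $\ell$ on $J(x)^u$. It is convex on $P_F$, by Lemma~\ref{lem:segment}. Since $y$ is not the least point of $P_F$, convexity gives $\phi(x_j)\ge\phi(y)-O(1/(j+1))$. So the integers
\[
n_j=\ell(p_1(S_j))-j\,\ell(p_1(Y))=m\bigl((j+1)\phi(x_j)-j\phi(y)\bigr)
\]
are bounded below. They are non-increasing, because $p_1(S_{j+1})\le p_1(Y)+p_1(S_j)$. Choose $j$ with $n_{j+1}=n_j$. Then
\[
p_i(S_{j+1})=p_i(Y)+p_i(S_j)\qquad\text{for both $i=0$ and $i=1$.}
\]
So \eqref{eq:top} gives two expressions for the graded multiplicity of $S_{j+1}$ in $Y\circ S_j$. Their equality is \eqref{eq:equal} for $x=x_j$.
\end{proof}

Suppose that $\dim F\ge2$. Let $G$ be an edge of $J(Y)^u$. A composition factor of $Y\circ Y$ with an exponent in $2G$ defines a point $x'\in P_F$ with $x'\ge y$ and $x'\not\prec y$. By \eqref{eq:nested}, $x'=y$. Thus $Y$ is real on every edge of $J(Y)^u$.

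We apply Lemma~\ref{lem:sign} to the edges through $p_0(Y)$, and to the edges through $p_1(Y)$. These edges generate the tangent cones of $J(Y)^u$ at the two vertices. Therefore
\[
\lambda(p_0(y),p)>0>\lambda(p_1(y),p)
\]
for every interior point $p$ of $J(y)^u$. This contradicts Lemma~\ref{lem:linear}.

Hence $\dim F=1$. Let $\epsilon>0$ be a direction vector of $F$. The number $\kappa=\lambda(p,\epsilon)$ does not depend on $p\in F$. For $x$ as in Lemma~\ref{lem:linear} we have
\[
p_0(x)=p_0(y)+s\epsilon,\qquad p_1(x)=p_1(y)-s'\epsilon,\qquad s,s'>0 .
\]
So \eqref{eq:equal} reads $s\kappa=-s'\kappa$. Thus $\kappa=0$, and $\lambda$ vanishes on $F\times F$.

By Proposition~\ref{prop:iso}, the intervals $J(y')^u$, $y'\in E$, can be arbitrarily short. But each of them contains the infinite set $p_0(\Zc)$. This contradiction excludes case (iii), and completes the proof of Theorems~\ref{thm:face}, \ref{thm:B} and~\ref{thm:A}. \qed

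\subsection{Complements}

\begin{corollary}[growth]
The number of distinct composition factors of $\Pi^{\circ N}$ lies between two positive multiples of $N^{\dim P(\Pi)}$.
\end{corollary}

\begin{proof}
For the upper bound, count the lattice points of $NP(\Pi)$. For the lower bound, choose $\dim P(\Pi)+1$ composition factors of some $\Pi^{\circ m}$ with affinely independent parameters. Take all sums of $\lfloor N/m\rfloor$ of these parameters, and add $N-m\lfloor N/m\rfloor$ times the parameter of a fixed composition factor of $\Pi$.
\end{proof}

\begin{corollary}[cancellation]
Let $L$ be simple and $M\ne0$. If every composition factor of $L\circ M$ occurs in $\Pi\circ M$, then $\sigma(L)$ lies in the closure of $\Sigma(\Pi)$.
\end{corollary}

\begin{proof}
We have $J(L)+J(M)\subseteq J(\Pi)+J(M)$. Comparing support functions gives $J(L)\subseteq J(\Pi)$.
\end{proof}

\begin{remark}[arbitrary fields and dilation]
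By Proposition~\ref{prop:poly}, $J(x)$ does not depend on $\kk$. So the closure of $\Sigma(L_{x_1}\circ\dots\circ L_{x_k})$ is the same in every characteristic. It is multiplied by $m$ when all the $x_i$ are multiplied by $m$. In particular, the irreducible representation $Z(m\mm)$ and the possibly reducible representation $Z(\mm)^{\times m}$ have the same limit polytope.
\end{remark}

\begin{example}[Leclerc's example]\label{ex:leclerc}
Let
\begin{align*}
\mm&=[1,2]+[2,4]+[3,3]+[4,5],\\
\nn&=[1,2]+[2,3]+[3,4]+[4,5]+[1,4]+[2,5].
\end{align*}
The composition factors of $Z(\mm)\times Z(\mm)$ are $Z(2\mm)$ and $Z(\nn)$ \cite{Lec}. So $P(Z(\mm))$ contains the segment from $\mm$ to $\frac12\nn$. By the preceding remark, for every $m$ the stable subquotients of $Z(m\mm)$ come arbitrarily close to $\frac m2\nn$.

The dual semicanonical basis elements $\rho_\mm$ and $\rho_\nn$ are the classes of $Z(\mm)$ and $Z(\nn)$. However, $C_\mm$ is pseudorigid, so that $\rho_\mm^N=\rho_{N\mm}$ for all $N$ \cite{GLS1,LS}. For that basis the analogue of $\Sigma$ is therefore the single point $\mm$, although the Newton polytope of $\rho_\nn$ lies in that of $\rho_\mm^2$.
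\end{example}

\end{document}
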